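\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximally inflected plane curves with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real rational plane curves of degree $d$ whose flexes and cusps are
all real. For every possible number $\kappa$ of cusps, we construct such curves
with any number of solitary points between $\max\{0,d-2-\kappa\}$ and
$\binom{d-1}{2}-\kappa(\kappa+3)/6$, and we show that no other number occurs
when the ramification points are clustered. We also prescribe the numbers of
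real and complex nodes, leaving for each $\kappa$ only finitely many pairs of
these numbers undecided. Lastly, we give two new restrictions on curves with
many cusps.
\end{abstract}

\maketitle

\section*{Introduction}

A real rational plane curve is \emph{maximally inflected} if its ramification
points are all real. Kharlamov and Sottile~\cite{KS} discovered that this
condition constrains the double points of the curve. Suppose that the curve has
degree $d\geq3$, that its ramification consists of $\kappa$ cusps and
$\iota=3(d-2)-2\kappa$ flexes, and that its other singularities are $\delta$
solitary points, $\eta$ real nodes, and $c$ conjugate pairs of complex nodes.
Let $m=2d-2-\kappa$ be the degree of the dual curve. Then Corollary~3.3
of~\cite{KS} states that
\begin{equation}\label{E:KS}
 \delta+\eta+2c=\binom{d-1}{2}-\kappa
 \qquad\text{and}\qquad
 d-2-\kappa\leq\delta\leq\binom{m-2}{2}.
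\end{equation}
Call a triple $(\delta,\eta,c)$ of nonnegative integers \emph{admissible} if it
satisfies~\eqref{E:KS}. Question~3.5 of~\cite{KS} asks which values of $\delta$
occur, and then which triples.

The constructions in~\cite[Theorem~4.1]{KS} give the least $\delta$ when
$\kappa\leq d-2$ and the greatest $\delta$ when $\kappa=0$, both with $c=0$.
For general $d$ and $\kappa>d-2$, it was left open whether there is any curve
whose other singularities are nodes~\cite[Remark~3.4]{KS}. Mukhin, Tarasov, and
Varchenko~\cite{MTV} have since shown that maximally inflected curves exist for
every placement of the ramification points, but their theorem does not describe
the double points. Conversely, Shustin~\cite{Sh93} prescribed the three kinds of
nodes of a real curve, with no condition on its flexes.

We treat curves with any number of cusps. Theorem~\ref{T:solitary} shows that
every integer $\delta$ with
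\begin{equation}\label{E:range}
 \max\{0,\,d-2-\kappa\}\ \leq\ \delta\ \leq\
 \binom{d-1}{2}-\frac{\kappa(\kappa+3)}{6}
\end{equation}
occurs. The right-hand side also equals $\binom{m-2}{2}-\iota(\iota-3)/6$, so
this is the whole admissible range when $\kappa\leq3$ or $\iota\leq3$. In the
other cases, we prove that~\eqref{E:range} is the exact range for curves whose
ramification points are clustered, and that every maximally inflected curve
deforms to one of these. For $\kappa=d-2$, this upper bound is about $d^2/3$,
whereas~\eqref{E:KS} gives about $d^2/2$. We have not been able to prove it
for arbitrary placements of the ramification.

Theorem~\ref{T:triples} realizes every admissible triple with
$\eta+2c\geq2\kappa(\kappa-3)$ or with $\delta=d-2-\kappa$. It settles the
question for curves with at most three cusps. For any other $\kappa$, it leaves
a finite set of pairs $(\eta,c)$, independent of $d$. On the other hand,
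Theorem~\ref{T:restrict} gives two lower bounds for $\eta$. They hold for every
placement of the ramification, and they exclude admissible triples whenever
$\kappa\geq d$ and $\kappa\equiv d\pmod 2$.

Our curves are glued from simple pieces indexed by the steps of a lattice walk.
Degenerations of this kind were used by Sottile~\cite{So} and by Eremenko and
Gabrielov~\cite{EG} to count real solutions of Schubert problems, and gluing
parameterizations is suggested at the end of Section~4 of~\cite{KS}. We follow
the double points through the gluing. For pieces without cusps, the resulting
rules are those of Shustin~\cite{Sh02} and Mikhalkin~\cite{Mi} for real tropical
curves. The number of solitary points turns out to be governed by an area, and
the upper bound in~\eqref{E:range} comes from a lattice hexagon.

Section~1 fixes notation and shows that the double points of a general curve
are nodes. Section~2 describes the gluing. We count solitary points in
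Section~3 and the other nodes in Section~4. Section~5 contains the new
restrictions.

\section{Flexes, cusps, and double points}

\subsection{Notation}
A \emph{curve} is a map $\varphi\colon\PP^1\to\PP^2$ given by three linearly
independent real polynomials, taken up to projective transformations of
$\PP^2$. Its ramification sequence $(0,\alpha_1,\alpha_2)$ at a point lists the
orders of vanishing there of linear forms. A \emph{flex} has sequence $(0,1,3)$
and is a simple root of the Wronskian. A \emph{cusp} has sequence $(0,2,3)$ and
is a double root. Unless we say otherwise, a maximally inflected curve has no
other ramification. It is then birational onto its image, since the sequence at
a critical point of a multiple cover has a common factor. Its dual is maximally
inflected of degree $m\geq3$, with flexes and cusps interchanged. We write
$n:=d-2$.

A \emph{double point} is a pair $\{x,y\}$ of distinct points with
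$\varphi(x)=\varphi(y)$. Its multiplicity is the intersection number of the two
branches, and it is \emph{simple} if this is $1$. It is \emph{solitary} if
$y=\bar x$, \emph{real} if $x$ and $y$ are real, and \emph{complex} otherwise.
Under a small real deformation, a double point gives nearby double points of the
same total multiplicity. A simple one keeps its type, and one that is not
solitary gives no solitary ones. By the genus formula, the multiplicities of the
double points and the delta invariants of the branches have sum
$\binom{d-1}{2}$.

A maximally inflected curve is \emph{ordinary} if its double points are simple,
pairwise disjoint, and contain no ramification point. Its singularities are then
cusps and nodes, as in the Introduction.

We use two known results. Both allow arbitrary ramification.

\begin{prop}[{\cite[Theorem 3.1]{KS}}]\label{P:Klein}
If a birational maximally inflected curve of degree $d$ has $\delta$ solitary
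double points and its dual has $\tau$, then
$\delta=\tau+d-2-\sum(\alpha_1-1)$, the sum over all ramification points.
\end{prop}

\begin{prop}[\cite{MTV}]\label{P:MTV}
Prescribe ramification sequences at distinct points of $\RP^1$, accounting for
all $3(d-2)$ roots of the Wronskian. The corresponding Schubert varieties in the
Grassmannian of $3$-dimensional spaces of polynomials of degree at most $d$ meet
transversally, and only in real points.
\end{prop}

\subsection{General position}
The first part of the next lemma confirms the expectation
in~\cite[Remark~3.4]{KS} for curves with flexes and cusps. The argument is of a
classical kind; compare~\cite{DH}.

\begin{lem}\label{L:general}
Let $\varphi$ be a maximally inflected curve with $\kappa$ cusps.
\begin{enumerate}
\item There are ordinary curves with $\kappa$ cusps arbitrarily near $\varphi$.
\item If $\varphi$ is ordinary and $\kappa>0$, then there is an ordinary curve
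near $\varphi$ with $\kappa-1$ cusps, one more solitary point, and the same
$\eta$ and $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $\infty$ is unramified, and let $E$ be the space of triples of
polynomials of degree at most $d$. At a cusp $s$, choose affine coordinates with
$\varphi=(X,Y)=(u^2+\cdots,u^3+\cdots)$, where $u=x-s$. For a triple near
$\varphi$, let $\lambda_s$ be the value of $Y'$ at the critical point of $X$
near $s$. The cusp persists exactly when $\lambda_s=0$. Writing a dot for a
first-order variation, we have $d\lambda_s=\dot Y'(s)$.

Since $\varphi'(s)=\gamma\varphi(s)$ for some $\gamma$, the triple
$\psi_s:=(\varphi'-\gamma\varphi)/(x-s)$ lies in $E$. It induces the variation
$(\dot X,\dot Y)=(X',Y')/(x-s)$ in any affine chart. Thus
$d\lambda_s(\psi_s)=3$, and $d\lambda_{s'}(\psi_s)=0$ for the other cusps $s'$.
The $\lambda_s$ are therefore part of a system of real coordinates on $E$.

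For (2), make one $\lambda_s$ small and positive and keep the others zero. In a
real local coordinate $v$, up to additive constants, $X=v^2$ and
$Y=\lambda v+bv^2+ev^3+\cdots$, with $\lambda>0$ small and $e$ near $1$. The odd
part of $Y$ has two small imaginary roots, which give one solitary point. The
new flexes are the two small roots of $-\lambda+3ev^2+\cdots$, which are real.

For (1), let $M$ be the manifold near $\varphi$ on which all $\lambda_s$ vanish.
Its real points are maximally inflected. Let $K$ be the monic polynomial whose
roots are the cusps, so that $l=\varphi\times\varphi'/K$ is the dual curve.
Consider the map $\psi\mapsto h:=l\cdot\psi$ from $E$ to polynomials of degree
at most $d+m$. If $h=0$, then $\varphi\times\psi=Bl$ with
$\deg B\leq\kappa+2$, so the kernel has dimension at most $\kappa+4$. As
$3d+3-(\kappa+4)=d+m+1$, the map is onto. Its kernel contains the $\psi_s$, so
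its restriction to the tangent space of $M$ is also onto. The same holds at the
complex points of $M$ near $\varphi$.

Suppose that the general complex member of $M$ has a tangency of two branches,
a triple point, or a double point containing a ramification point. On some open
subset of $M$, the parameter values involved and their common image
$z=(z_1,z_2)$ vary analytically. Choose affine coordinates in which no tangent
at $z$ is vertical, and let $\rho=Y'/X'$. Near each of these parameter values
$x$, the function $k:=\dot Y-\rho\dot X$ is $h$ times a fixed unit, and
\[
  k(x)=\dot z_2-\rho(x)\dot z_1 .
\]
A tangency or a triple point thus gives a linear relation among two or three
values of $h$. If $x$ is a cusp, then $k'(x)=-\rho'(x)\dot z_1$ with
$\rho'(x)\neq0$. If $x$ is a flex, then
$d^2k/dX^2=-\dot z_1\,d^3Y/dX^3$ at $x$, with $d^3Y/dX^3\neq0$. In both cases
the $2$-jet of $h$ at $x$ determines $\dot z$, and hence the value of $h$ at a
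second point. All of this is impossible, since $h$ is an arbitrary polynomial of
degree at most $d+m$, and $d+m\geq6$. The curves that are not ordinary therefore
lie in a proper subvariety of $M$, which proves (1).
\end{proof}

\section{Gluing parameterized curves}

Let $a=(a_1,a_2,a_3)$ and $a'$ be strictly increasing triples of nonnegative
integers. Consider a real triple
\[
  \varphi=(x^{a_1}R_1,\ x^{a_2}R_2,\ x^{a_3}R_3),\qquad
  R_i(0)\neq0,\quad \deg R_i=a'_i-a_i .
\]
The \emph{gaps} of $a$ are $(p,q):=(a_2-a_1,a_3-a_2)$, and we put
$w:=\gcd(p,q)$. Define $p',q',w'$ from $a'$ in the same way. Up to scalars, the
$i$th component is $x^{a_i}(1+v_ix+\cdots)$ at $0$ and
$x^{a'_i}(1+u_i/x+\cdots)$ at $\infty$. Set
\[
 \beta_0:=qv_1-(p+q)v_2+pv_3,\qquad
 \beta_\infty:=q'u_1-(p'+q')u_2+p'u_3 .
\]
We call $\varphi$ a \emph{block} of type $a\to a'$ if the following hold.
\begin{enumerate}
\item[(B1)] Its ramification points in $\CC^\times$ are real flexes and cusps.
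\item[(B2)] $R_1$ and $R_3$ have simple roots, and each is coprime to $R_2$.
\item[(B3)] $\beta_0\neq0$ if $w>1$, and $\beta_\infty\neq0$ if $w'>1$.
\end{enumerate}
Multiplying a block by a power of $x$ translates its type, and we do this
without comment.

A block defines a curve of degree $a'_3-a_1$ whose Wronskian has
$\sum(a'_i-a_i)$ roots in $\CC^\times$. It is birational: by (B1), a multiple
cover would factor through a power of $x$, and (B3) forbids this. By (B2), no
double point contains $0$ or $\infty$. The branch at $0$ has the form
$(t^p,\,t^{p+q}(1+\beta_0t/p+\cdots))$, and that at $\infty$ is similar. By
(B3), their delta invariants are
\begin{equation}\label{E:ends}
 \frac{(p-1)(p+q-1)+w-1}{2}\quad\text{and}\quad
 \frac{(q'-1)(p'+q'-1)+w'-1}{2}.
\end{equation}

\begin{lem}\label{L:glue}
Let $\varphi$ and $\psi$ be blocks of types $a\to a'$ and $a'\to a''$. For all
small real $\eps\neq0$, there is a block $\Phi$ of type $a\to a''$, tending to
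$\varphi$ as $\eps\to0$, whose flexes and cusps in $\CC^\times$ are those of
$\varphi(x)$ and of $\psi(\eps x)$. The roots of its $i$th component are near
those of $\varphi_i(x)$ and $\psi_i(\eps x)$, in the coordinates $x$ and
$\eps x$ respectively. Its double points are the following.
\begin{enumerate}
\item Those arising from the double points of $\varphi$ and $\psi$.
\item One simple double point for each pair consisting of a nonzero root of
$\varphi_1$ and a nonzero root of $\psi_3$. It is real if both roots are real,
and complex otherwise.
\item A further $w'-1$ simple double points. If
$\eps\beta_\infty(\varphi)\beta_0(\psi)>0$, they are solitary. Otherwise they
are complex, except that one is real when $w'$ is even.
\end{enumerate}
\end{lem}

We call the gluing \emph{twisted} if $w'>1$ and
$\eps\beta_\infty(\varphi)\beta_0(\psi)<0$. When $w'>1$, the sign of $\eps$
decides whether it is twisted.

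\begin{proof}
Write $\varphi=(P_i)$ with $P_i$ monic, and $\psi=(x^{a'_i}R_i)$ with
$R_i(0)=1$. Let the remaining coefficients of $P_i/x^{a_i}$ and $R_i$ vary, and
put
\[
 \Phi_i(x):=P_i(x)R_i(\eps x),\qquad \Psi_i(y):=\eps^{a'_i}\Phi_i(y/\eps).
\]
Both are polynomial in $\eps$, and at $\eps=0$ they are $P_i(x)$ and
$y^{a'_i}R_i(y)$. Require $\Phi$ to have the flexes and cusps of $\varphi$ in
$\CC^\times$, and $\Psi$ those of $\psi$. A flex gives one equation and a cusp
two, so there are as many equations as unknowns.

At $\eps=0$, the system splits into one for $\varphi$ and one for $\psi$. A
vector $(\dot P_i)$ in the kernel of the Jacobian of the first is tangent to the
Schubert varieties of all ramification points of $\varphi$, including $0$ and
$\infty$. By Proposition~\ref{P:MTV}, each $\dot P_i$ lies in the span of
$P_1,P_2,P_3$. It has order at least $a_i$ and degree less than $a'_i$, so it is
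zero. The same argument applies to $\psi$. The implicit function theorem now
gives a real solution that is analytic in $\eps$. The prescribed points exhaust
the roots of the Wronskian in $\CC^\times$, so (B1) holds. Conditions (B2) and
(B3) hold by continuity.

The double points (1) exist because $\Phi\to\varphi$ and $\Psi\to\psi$. For (2),
the condition $\Phi(x)=\Phi(y/\eps)$ reads
\[
 \frac{\Phi_1}{\Phi_2}(x)=\eps^{p'}\frac{\Psi_1}{\Psi_2}(y),\qquad
 \eps^{q'}\frac{\Phi_3}{\Phi_2}(x)=\frac{\Psi_3}{\Psi_2}(y).
\]
At $\eps=0$, this becomes $\varphi_1(x)=\psi_3(y)=0$. By (B2), its solutions in
$(\CC^\times)^2$ are simple. The resulting double points are not solitary, as
$|x|\neq|y/\eps|$.

For (3), suppose that $w'>1$. The Laurent monomial
$Z=(\Phi_1^{q'}\Phi_2^{-p'-q'}\Phi_3^{p'})^{1/w'}$ is primitive. Complete it to
monomial coordinates $(U,Z)$ on the torus of $\PP^2$, with $U=x^{w'}$ on the
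curve $(x^{a'_1},x^{a'_2},x^{a'_3})$. Put $x=|\eps|^{-1/2}\xi$. As $\eps\to0$
with fixed sign $\pm$,
\[
 \bigl(|\eps|^{w'/2}U,\ w'|\eps|^{-1/2}(Z-1)\bigr)\ \longrightarrow\
 \bigl(\xi^{w'},\ \beta_\infty(\varphi)/\xi\pm\beta_0(\psi)\xi\bigr),
\]
uniformly on compact subsets of $\CC^\times$. The double points $\{\xi,\xi'\}$
of the limit are given by $\xi'=\zeta\xi$ with $\zeta^{w'}=1\neq\zeta$, and
$\xi\xi'=\pm\beta_\infty(\varphi)/\beta_0(\psi)$. There are $w'-1$ of them, all
simple. If $\xi\xi'>0$, then $\xi'=\bar\xi$. If $\xi\xi'<0$, then
$\xi'=-\bar\xi$, so the pair is not solitary, and it is real exactly when
$\zeta=-1$.

To see that there are no others, put $g(k)=\binom{k-1}{2}$, $S=p'+q'$,
$A=a'_1-a_1$, and $B=a''_3-a'_3$. The degrees of $\varphi,\psi,\Phi$ are $A+S$,
$S+B$, and $A+S+B$, and
\[
 g(A+S+B)=g(A+S)+g(S+B)-g(S)+AB .
\]
By~\eqref{E:ends}, the delta invariants of $\varphi$ at $\infty$ and of $\psi$
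at $0$ have sum $g(S)+w'-1$. The other singular branches reappear in $\Phi$ with
the same delta invariants. Thus (1), (2), and (3) account for the whole genus
formula.
\end{proof}

\section{Solitary points}

Following~\cite{So} and~\cite[Section~2.1]{KS}, we say that nonzero real points
$s_1,\dots,s_N$ are \emph{clustered} when $|s_1|\ll|s_2|\ll\cdots\ll|s_N|$. This
means that each $|s_r|$ exceeds a suitable bound depending on $d$ and
$s_1,\dots,s_{r-1}$. The signs are arbitrary.

\begin{thm}\label{T:solitary}
Let $d\geq3$ and $0\leq\kappa\leq3(d-2)/2$.
\begin{enumerate}
\item For every integer $\delta$ satisfying~\eqref{E:range}, there is an
ordinary maximally inflected curve of degree $d$ with $\kappa$ cusps and
$\delta$ solitary points.
\item Every curve of degree $d$ with $\kappa$ cusps and $3(d-2)-2\kappa$ flexes
at clustered points satisfies~\eqref{E:range}.
\item Every maximally inflected curve may be deformed, through maximally
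inflected curves with the same $d$ and $\kappa$, to one
satisfying~\eqref{E:range}.
\end{enumerate}
\end{thm}

\subsection{Elementary blocks}
Let $J\subset\{1,2,3\}$ have one or two elements, let $\mathbf 1_J$ be its
indicator vector, and suppose that $a$ and $a'=a+\mathbf 1_J$ are strictly
increasing. Name the indices so that $J=\{k\}$ or $J=\{i,j\}$, where
$\{i,j,k\}=\{1,2,3\}$. Put $e_i=a_i-a_k$, $e_j=a_j-a_k$, and $\mu=|a_i-a_j|$.
The \emph{elementary block} $[J]$ is defined by
\begin{align*}
 R_i&=R_j=1,\quad R_k=1+x &&\text{if }J=\{k\},\\
 R_i&=1+\frac{e_ix}{e_i+1},\quad R_j=1+\frac{e_jx}{e_j+1},\quad R_k=1
   &&\text{if }J=\{i,j\}.
\end{align*}

\begin{lem}\label{L:elementary}
The triple $[J]$ is a block. Its only ramification in $\CC^\times$ is one flex
if $|J|=1$ and one cusp if $|J|=2$. Its solitary double points are simple. There
are $(\mu+1-w-w')/2$ of them, except that $[13]$ has one fewer. Its other double
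points have total multiplicity $p-1$ for $[23]$, $q'-1$ for $[12]$, and $0$ in
the remaining cases.
\end{lem}

\begin{proof}
Let $J=\{k\}$. The Wronskian has a single root in $\CC^\times$, which gives
(B1), and (B2) and (B3) are clear. Put $e=a_k-a_i$. A double point has the form
$\{x,\zeta x\}$, where $\zeta^\mu=1\neq\zeta$ and $\zeta^e(1+\zeta x)=1+x$. Thus
\[
 x=\frac{1-\zeta^e}{\zeta^{e+1}-1},\qquad \zeta^e\neq1\neq\zeta^{e+1}.
\]
This solution is simple and satisfies $\zeta x=\bar x$. Since $w=\gcd(\mu,e)$
and $w'=\gcd(\mu,e+1)$, there are $\mu+1-w-w'$ such $\zeta$. Each double point
arises from two of them.

Let $J=\{i,j\}$. In affine coordinates, the curve is $(X,Y)$ with
$X'=x^{e_i-1}(1+x)$ and $Y'=x^{e_j-1}(1+x)$. Its only ramification in
$\CC^\times$ is a cusp at $-1$, and (B2) is clear. The three points $(a_h,v_h)$
lie on a nonsingular conic, so they are not collinear. This says that
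$\beta_0\neq0$, and likewise $\beta_\infty\neq0$.

The slope and intercept of the tangent line are $x^{e_j-e_i}$ and a nonzero
multiple of $x^{e_j}(1+\gamma x)$, with $\gamma\neq0$. By the first computation,
the dual curve has $\tau=(\mu+1-w-w')/2$ double points in $\CC^\times$, all
simple and solitary. Tangent branches have tangent duals, so the solitary double
points of $[J]$ are simple. By Proposition~\ref{P:Klein}, their number is
\[
 \tau+(a'_3-a_1)-2-(p-1)-(q'-1)-1=\tau+a'_2-a_2-1,
\]
as claimed. By the genus formula and~\eqref{E:ends}, the total multiplicity of
all double points is $\tau+p-1$ for $[23]$, $\tau+q'-1$ for $[12]$, and $\tau-1$
for $[13]$.
\end{proof}

\subsection{Walks and their areas}
Put $N=\iota+\kappa$. A \emph{walk} is a sequence $J_1,\dots,J_N$ of subsets of
$\{1,2,3\}$, with $\iota$ of size one and $\kappa$ of size two, in which each
index occurs $n$ times. Its positions are
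$\nu^r=\mathbf 1_{J_1}+\dots+\mathbf 1_{J_r}$, and its \emph{area} is
\[
 \mathcal A:=\sum_{r=1}^N\bigl|\det(\nu^{r-1},\nu^r,\mathbf 1)\bigr|,
 \qquad \mathbf 1=(1,1,1).
\]
Modulo $\mathbf 1$, a walk is a closed path in the triangular lattice, and
$\mathcal A$ is the unsigned area swept out by the radius vector, measured in
unit triangles.

A walk is \emph{dominant} if each $\nu^r$ is weakly increasing. Consecutive
positions of any walk may be put in increasing order by a common permutation.
Hence sorting all the positions gives a dominant walk with the same $\iota$,
$\kappa$, and $\mathcal A$.

Given a dominant walk, put $a^r=\nu^r+(0,1,2)$ and glue the elementary blocks
$[J_r]$ of types $a^{r-1}\to a^r$ from left to right. The result has type
$(0,1,2)\to(n,n+1,n+2)$, so it is a maximally inflected curve of degree $d$ with
$\kappa$ cusps.

\begin{prop}\label{P:area}
The solitary double points of this curve are simple, and their number $\delta$
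satisfies the upper bound in~\eqref{E:range}. If no gluing is twisted, then
\begin{equation}\label{E:area}
  \delta=\tfrac12(\mathcal A+n-\kappa).
\end{equation}
\end{prop}

\begin{proof}
Simplicity follows from Lemmas~\ref{L:glue} and~\ref{L:elementary}. Let $N_J$
be the number of steps equal to $J$, and let $w_r$ be the greatest common
divisor of the gaps of $a^r$, so that $w_0=w_N=1$. Without twists, the two
lemmas give
\[
 \delta=\sum_{r=1}^N\frac{\mu_r+1-w_{r-1}-w_r}{2}-N_{13}+\sum_{r=1}^{N-1}(w_r-1)
       =\sum_{r=1}^N\frac{\mu_r-1}{2}-N_{13}.
\]
The $r$th term of $\mathcal A$ is $|\nu^{r-1}_i-\nu^{r-1}_j|=\mu_r-|i-j|$. Hence
$2\delta=\mathcal A+N_2-N_{13}$. As the index $2$ occurs $n$ times,
$N_2+\kappa-N_{13}=n$. This proves~\eqref{E:area}.

Now allow twists, and let $\sigma$ be the total multiplicity of the double
points that are not solitary. The two lemmas give
\[
 \sigma\ \geq\ \#\{r<r' : 1\in J_r,\ 3\in J_{r'}\}
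   +\sum_{J_r=\{2,3\}}(p-1)+\sum_{J_r=\{1,2\}}(q'-1).
\]
The gaps are $(1,1)$ at both ends of the walk. So at a step $[23]$, the number
$p-1$ is at least the number of earlier steps $[23]$ minus the number of earlier
steps $[1]$ and $[13]$. At a step $[12]$, the number $q'-1$ is at least the
number of later steps $[12]$ minus the number of later steps $[3]$ and $[13]$.
The pairs of steps subtracted here are distinct, and all are counted in the
first term. That term also counts every pair of steps $[13]$. Therefore
\[
 \sigma\ \geq\ \binom{N_{23}}{2}+\binom{N_{13}}{2}+\binom{N_{12}}{2}
 \ \geq\ \frac{\kappa(\kappa-3)}{6}.
\]
Since $\delta=\binom{d-1}{2}-\kappa-\sigma$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:solitary}]
(1) Write $\kappa=\kappa_1+\kappa_2+\kappa_3$ with parts differing by at most
one, and put $\iota_k=n-\kappa+\kappa_k$. The $\iota_k$ also differ by at most
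one, and their sum is $\iota\geq0$, so they are nonnegative. Consider the walks
having, for each $k$, $\iota_k$ steps equal to $\{k\}$ and $\kappa_k$ steps
equal to its complement. In the triangular lattice, these two steps are
opposite.

If the steps are ordered by direction, the walk bounds a convex hexagon,
possibly degenerate. This is a triangle of side $n$ with corners of sides
$\kappa_1,\kappa_2,\kappa_3$ removed, so $\mathcal A=n^2-\sum\kappa_k^2$. The
right-hand side of~\eqref{E:area} is then
\[
 \binom{d-1}{2}-\sum_k\binom{\kappa_k+1}{2}
 =\left\lfloor\binom{d-1}{2}-\frac{\kappa(\kappa+3)}{6}\right\rfloor .
\]
We may instead begin with as many pairs of opposite steps as possible, and then
go $|n-\kappa|$ times around a unit triangle. Now $\mathcal A=|n-\kappa|$,
and the right-hand side of~\eqref{E:area} is $\max\{0,n-\kappa\}$.

These two walks are joined by a sequence of transpositions of adjacent steps.
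Each transposition changes the contributions of those two steps to $\mathcal A$
by at most one each. So the integer $\frac12(\mathcal A+n-\kappa)$ changes by at
most one, and it takes every value in~\eqref{E:range}. Choose a walk giving the
desired value, sort it, glue without twists, and apply
Lemma~\ref{L:general}(1).

(2) The lower bound follows from Proposition~\ref{P:Klein}. Let the clustered
points be $s_1,\dots,s_N$. Consider the dominant walks with $|J_r|=1$ if $s_r$
is a flex and $|J_r|=2$ if it is a cusp. When gluing on $[J_r]$, we may choose
$\eps$ so that its ramification point lands at $s_r$ (for $r=1$, rescale $x$).
Thus each of these walks gives a curve with the prescribed ramification.

Distinct walks give distinct curves. Indeed, the space of polynomials obtained
after $r$ steps determines $a^r$, and it tends to the space obtained after $r-1$
steps as $s_r\to\infty$, so this follows by induction on $r$. By the Pieri
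formula, the number of these walks is the degree of the Schubert problem. We
have therefore found all of its solutions, and Proposition~\ref{P:area} applies.

(3) By Proposition~\ref{P:MTV}, a maximally inflected curve deforms along any
isotopy of its ramification points (see~\cite[Theorem~2.7]{KS}). Move them to a
clustered position.
\end{proof}

\section{Real and complex nodes}

\begin{thm}\label{T:triples}
Let $d\geq3$ and $0\leq\kappa\leq3(d-2)/2$, and let $(\delta,\eta,c)$ be
admissible. Suppose that
\[
 \text{\rm(a)}\quad \eta+2c\geq2\kappa(\kappa-3)
 \qquad\text{or}\qquad
 \text{\rm(b)}\quad \delta=d-2-\kappa .
\]
Then there is an ordinary maximally inflected curve of degree $d$ with $\kappa$
cusps, $\delta$ solitary points, $\eta$ real nodes, and $c$ pairs of complex
nodes.
\end{thm}

Condition (a) is automatic when $\kappa\leq3$. Some condition is needed for
$\kappa=4$, as no quintic with four cusps has
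$\delta=\eta=0$~\cite[Remark~3.6]{KS}.

\subsection{Two more blocks}

\begin{lem}\label{L:D}
For $e\geq2$, there is a block $D$ of type $(0,1,e)\to(0,2,e+2)$ with one cusp
in $\CC^\times$, whose double points are all simple and solitary, and for which
$R_3$ has no real root.
\end{lem}

\begin{proof}
For small $t>0$, take
\[
 D=\bigl(1,\ x(x+2),\ x^e\bigl((1+x)^2+t(e+1+ex)\bigr)\bigr).
\]
The quadratic factor $R_3$ has discriminant $e^2t^2-4t<0$. The derivatives of
all components vanish at $-1$, and the third nonzero root of the Wronskian is
near $-(e-1)/(e+2)$. So $D$ has one real cusp and one real flex in
$\CC^\times$. Also $\beta_\infty$ is near $-2e$, and thus $D$ is a block.

Its double points are the pairs $\{-1+u,-1-u\}$, where $u\neq0$ is a root of the
odd part of $(1-u)^e(u^2+t(1+eu))$. This odd polynomial is divisible by $u^3$,
and its degree is constant for $t$ near $0$. At $t=0$ it is
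$u^2((1-u)^e-(1+u)^e)/2$, whose roots other than the triple root $0$ are simple
and purely imaginary. They remain so for small $t$.
\end{proof}

\begin{lem}\label{L:sextic}
There is a block $\Sigma$ of type $(0,1,2)\to(4,5,6)$ with four cusps, whose six
double points are simple and complex, and for which $R_3$ has no real root.
\end{lem}

\begin{proof}
Let $X=x^3-3x$ and $Y=X^2+3x^5-5x^3$. Then $Y'/X'=x(2x^2+5x-6)$ has derivative
$6x^2+10x-6$, so $\varphi=(1,X,Y)$ has cusps at $\pm1$ and two real flexes. The
polynomial $Y/x^2=x^4+3x^3-6x^2-5x+9$ is coprime to $x^2-3$, $x^2-1$, and
$2x^2+5x-6$, which gives (B2). As $\beta_\infty=9$, the triple $\varphi$ is a
block of type $(0,1,2)\to(0,3,6)$.

If $X(x)=X(y)$ with $x\neq y$, and $z=x+y$, then $xy=z^2-3$ and
\[
 \frac{Y(x)-Y(y)}{x-y}=-3(z^2-4)(z^2+1).
\]
The roots $z=\pm2$ correspond to the cusps. So $\varphi$ has just two double
points, which are simple and complex.

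Glue $\varphi$, with a twist, to the block $x^6(Y(1/x),X(1/x),1)$ of type
$(0,3,6)\to(4,5,6)$. Lemma~\ref{L:glue} gives a sextic with four cusps and
$2+2+2$ simple complex double points.

For large $k$, the function $Y-kX$ attains its minimum on $\RR$ at a unique
point $s>1$, and this minimum is nondegenerate. The tangent to $\varphi$ at $s$
therefore meets it in four further points, none real. For small $\eps$, the same
is true of the glued sextic at all real points near $s$. Move a general such
point to $0$ and a general real point to $\infty$. The osculating flags at these
two points are opposite, and a basis adapted to both gives $\Sigma$. Here (B2)
holds because a general point lies on no other branch, and its tangent line
meets the curve transversally elsewhere.
\end{proof}

\subsection{Proof of Theorem~\ref{T:triples}}
Put $\sigma=\eta+2c$. By~\eqref{E:KS}, $\sigma\leq\binom n2$, with equality in
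case (b). The quartic with three cusps has no double points and is given by
Theorem~\ref{T:solitary}, so we exclude it. Then $\kappa\leq n$, and in case (a)
also
\begin{equation}\label{E:half}
  \kappa\leq(n+3)/2 .
\end{equation}
For $\kappa\geq4$, this is because $\binom{2\kappa-4}{2}<2\kappa(\kappa-3)$.

By Lemma~\ref{L:general}, it suffices to construct a maximally inflected curve
of degree $d$ with \emph{at least} $\kappa$ cusps and only simple double points,
of which $\eta$ are real and $2c$ are complex.
\smallskip

\noindent\emph{Step 1: a construction when $c\leq(n-1)^2/4$.}
Let $t=\lfloor\sqrt c\rfloor$, so that $2t\leq n-1$. The sums of $t$ pairwise
nonconsecutive elements of $\{1,\dots,n-2\}$ fill the interval from $t^2$ to
$t(n-1-t)$. This interval contains $c$. Indeed, its upper end is at least
$t^2+2t$ if $n-1\geq2t+2$, and otherwise it equals $\lfloor(n-1)^2/4\rfloor$.
Choose such a set $T$ with sum $c$.

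We define integers $\lambda_0,\dots,\lambda_{n-1}$ with $0\leq\lambda_i\leq i$.
Put $\lambda_0=0$, and $\lambda_j=\lambda_{j+1}=j$ for $j\in T$. Call the other
$n-1-2t$ indices \emph{free}. Their sum is $F=\binom n2-2c-t$. Taking the free
indices in increasing order, make each $\lambda_i$ as large as possible, subject
to their total being $\min\{\eta,F\}$. Call a free index $i$ \emph{full} if
$\lambda_i=i$. The full indices come first, and at most one other free index has
$\lambda_i>0$.

Let $k_j$ be the number of $i$ with $\lambda_i=j$, and put
$h_j=k_0+\dots+k_j-j$. Then $h_j\geq1$ and $h_{-1}=h_{n-1}=1$. Define a sequence
$W_j$ of blocks, leading from the gaps $(1,h_{j-1})$ to the gaps $(1,h_j)$, as
follows.
\[
 W_j=\begin{cases}
  [23]\,[1] & j=0,\ k_0=1,\\
  [23]\,[3]^{k_0-2}\,[13] & j=0,\ k_0\geq2,\\
  [3]^{k_j-2}\,D\,[1] & j\in T,\\
  [3]^{k_j-1}\,[23]\,[1] & j>0,\ j\notin T,\ k_j\geq1,\\
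  [12] & k_j=0,\ h_j=1,\\
  [2]\,[1] & k_j=0,\ h_j>1.
 \end{cases}
\]
Glue the blocks of $W_0W_1\cdots W_{n-1}$ from left to right, without twists.
The result is a maximally inflected curve of degree $d$.

Each $[23]$ occurs with $p=1$ and each $[12]$ with $q'=1$. By
Lemmas~\ref{L:elementary} and~\ref{L:D}, the only double points that are not
solitary are those of Lemma~\ref{L:glue}(2). Each $W_j$ adds one real root to
the first component, in its last block. It adds $k_j$ roots to the third
component. Two of these are not real if $j\in T$, and the others are real. Each
of these $k_j$ roots gives $j$ double points. Thus $2c$ double points are
complex and $\min\{\eta,F\}$ are real.

If $\eta>F$, then $\eta-F\leq t$ and every free index is full. For each
$j\in T$ we then have $W_j=D\,[1]$, with gaps $(2,2)$ between the two blocks.
Twisting $\eta-F$ of these gluings supplies the remaining real double points.
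\smallskip

\noindent\emph{Step 2: counting the cusps.}
Let $\kappa'$ be the number of cusps of this curve. There is one for each $j$
with $k_j\geq1$, one more if $k_0\geq2$, and one for each block $[12]$. In
particular, $\kappa'\geq t+1$. Let $\ell$ be $t$ plus the number of full indices.

If every free index is full, then each $W_j$ has a cusp, and
$\kappa'=n\geq\kappa$. This always happens in case (b).

Otherwise we are in case (a), and $k_{n-1}=0$, so that $W_{n-1}=[12]$. If no
free index has $\lambda_i=0$, then $\ell=n-t-2$ and $2t\leq n-2$. Hence
$\kappa'\geq\ell+2\geq n/2+1$, and $\kappa'\geq\kappa$ by~\eqref{E:half}.

If some free index has $\lambda_i=0$, then $k_0\geq2$ and $\kappa'\geq\ell+3$.
The $i$th free index is at most $2t+i$, and $c\leq t^2+2t$, so
\[
 \sigma\ \leq\ \sum_{i=1}^{\ell-t+1}(2t+i)+2t^2+4t
 \ =\ \binom{\ell+t+2}{2}+3t\ \leq\ 2\ell^2+6\ell+1 .
\]
This is less than $2(\ell+4)(\ell+1)$, and so (a) forces $\kappa\leq\ell+3$.
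\smallskip

\noindent\emph{Step 3: the case $c>(n-1)^2/4$.}
Put $k=c-\lfloor(n-1)^2/4\rfloor\geq1$. From the identity
\[
 \binom n2-2\left\lfloor\frac{(n-1)^2}{4}\right\rfloor
 =\left\lfloor\frac n2\right\rfloor
\]
we obtain $n_0:=n-4k\geq0$ and $\eta\leq\lfloor n_0/2\rfloor$, with equality in
case (b). Step~1 gives a block of degree $n_0+2$ with $\eta$ real double points
and $c_0=\lfloor(n_0-1)^2/4\rfloor$ complex pairs. (If $n_0=0$, take the conic
$(1,x,x^2)$.) By Step~2, it has at least $n_0/2$ cusps, and it has $n_0$ cusps
in case (b).

Glue on $k$ copies of $\Sigma$. At each of these gluings $w'=1$, and all new
double points are simple and complex. By the genus formula, there are
$\binom n2-\binom{n_0}{2}=2(c-c_0)$ of them in all. The resulting curve has
degree $d$. It has at least $n_0/2+4k\geq n/2+2$ cusps, which suffices in case
(a), and it has $n$ cusps in case (b). \qed

\section{Restrictions on curves with many cusps}

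\begin{thm}\label{T:restrict}
Consider an ordinary maximally inflected curve of degree $d$ with $\kappa$
cusps.
\begin{enumerate}
\item If $\kappa\equiv d\pmod2$, then
\[
  \delta\ \leq\ \binom{m-2}{2}+\eta-\frac32(\kappa-d+2).
\]
\item If the curve has no flexes, then $\eta\geq d/2-2$.
\end{enumerate}
\end{thm}

When $\kappa\geq d$, part (1) excludes the admissible triple with
$\delta=\binom{m-2}{2}$ and $\eta\leq1$. It rests on an index count of the kind
behind the formula of Fabricius-Bjerre~\cite{FB} and its extensions by
Weiner~\cite{We} and Ferrand~\cite{Fe}. That formula was applied to quintics
in~\cite[Remark~3.7]{KS}.

\begin{proof}
(1) Applying Lemma~\ref{L:general} to the dual curve, we may assume that it too
is ordinary. Let $\eta^*$ be its number of real nodes. By
Proposition~\ref{P:Klein} and the genus formula,
$\eta^*\leq\binom{m-2}{2}-\delta$. Since $\kappa-\iota=3(\kappa-d+2)$, it
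suffices to show that $2(\eta+\eta^*)\geq\kappa-\iota$.

Evaluate all binary forms at $(\cos s,\sin s)$. Write the Wronskian as $K^2I$,
where $K$ and $I$ have simple zeros at the cusps and flexes, respectively, and
let $l=\varphi\times\varphi'/K$. Put
\[
 f(s,t)=\frac{l(s)\cdot\varphi(t)}{\sin^2(t-s)},\qquad g(s,t)=f(t,s),\qquad
 V=\Bigl(f+g,\ \frac{g-f}{\sin(t-s)}\Bigr).
\]
As $d\equiv m\pmod 2$, this is an analytic vector field on the annulus
$\{0\leq t-s\leq\pi\}/\mathbb Z(\pi,\pi)$.

At an interior zero of $V$, each of the two points lies on the tangent at the
other. So either the points or the tangents coincide. In the first case
$f_s=g_t=0$ and $f_tg_s\neq0$, and in the second $f_t=g_s=0$ and
$f_sg_t\neq0$. Thus $V$ has $2(\eta+\eta^*)$ interior zeros, each of index
$\pm1$.

Taylor expansion gives $V=\bigl(KI,\ (KI'-K'I)/6\bigr)$ on the boundary circle
$t=s$. This vector crosses the vertical axis clockwise at each flex and
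counterclockwise at each cusp, so its winding number is $(\kappa-\iota)/2$. On
the circle $t=s+\pi$, the field is a mirror image of this one and has the
opposite winding number. The indices therefore have sum $\pm(\kappa-\iota)$,
which proves (1).

(2) Here $d$ is even and $\kappa-m=d-4$. The real curve lifts to a closed curve
on the unit sphere with at most $\eta$ crossings. Its geodesic curvature has
constant sign, which we take to be positive. The integral $L$ of this curvature
is the length of the dual curve, so $L\leq\pi m$ by Crofton's formula.

Round off each cusp without creating a crossing. In the limit, each rounding
contributes $-\pi$ to the total curvature. Then resolve the crossings according
to the orientation, which preserves the total curvature $L-\pi\kappa$. We obtain
at most $\eta+1$ simple closed curves. By the Gauss--Bonnet theorem, each has
total curvature $2\pi$ minus the area on its left, and that area stays bounded
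away from $4\pi$. Hence $\pi(m-\kappa)>-2\pi(\eta+1)$, that is, $\eta>d/2-3$.
\end{proof}

A positive answer to the following question would, with
Theorem~\ref{T:solitary}, determine the possible numbers of solitary points for
all $d$ and $\kappa$.

\begin{ques}
Does every maximally inflected curve satisfy the upper bound
in~\eqref{E:range}? The first case that we cannot decide is that of a sextic
with four cusps and six solitary points.
\end{ques}

\end{document}
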